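\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ch}{\mathfrak{h}}
\newcommand{\dg}{\mathrm{d}\Gamma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hren}{H^{\mathrm{ren}}}
\newcommand{\Gren}{G^{\mathrm{ren}}}
\newcommand{\Hmu}{\hat H_\mu}
\newcommand{\Emu}{\hat E_\mu}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Existence and absence of a ground state for the massless Nelson model under binding condition: a short proof}
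\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panati proved that the massless Nelson model with $N$ fermions satisfying the binding condition has a ground state in a coherent representation of the field and none in the Fock representation. We give a short, self-contained proof of both statements, for every $N$ and every strength of the coupling. The main point is to separate the bosons of two distant clusters by their angular momentum. This splitting commutes with the field energy, so it causes no localization error. The existence of ground states for massive bosons is not needed either.
\end{abstract}

\section{Introduction}

An atom coupled to a massless field has no spectral gap, and a sequence of states of nearly minimal energy can fail to converge in two ways: particles may leave the atom, or bosons may escape. In non-relativistic QED a ground state nevertheless exists. Bach, Fr\"ohlich and Sigal \cite{BFS} showed this for small coupling. Griesemer, Lieb and Loss \cite{GLL} (see also \cite{Gri}) showed it for any coupling, provided that removing particles costs energy.

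The Nelson model is more singular in the infrared. For confined particles it has no ground state in the Fock representation \cite{LMS,DG04}, but Arai \cite{Ar} found one in an inequivalent representation. Hirokawa \cite{Hi} and Sasaki \cite{Sa} treated one particle in a decaying potential, and Panati \cite{Pa} proved both statements for $N$ fermions. Her two theorems are the subject of this paper.

The Hamiltonian acts on $\bigwedge^N L^2(\rr^3)\otimes\Gamma(L^2(\rr^3))$ and is given by
\[
H_N=K_N+\dg(\omega)+\Phi\Big(\sum_{j=1}^N h_{x_j}\Big),\qquad
\omega(k)=|k|,\qquad h_x(k)=\lambda\frac{\rho(k)}{|k|^{1/2}}e^{-\ic k\cdot x},
\]
\[
K_N=-\frac12\sum_{j=1}^N\Delta_{x_j}+\sum_{j=1}^N v(x_j)+\sum_{i<j}u(x_i-x_j).
\]
Here $\lambda\in\rr$, and $\rho\in C_0^\infty(\{|k|<\Lambda\})$ satisfies $\rho(-k)=\overline{\rho(k)}$. The pair potential $u$ is even, so that $K_N$ respects the statistics. Our hypothesis on the potentials, which follows from the one in \cite{Pa}, is
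\[
\text{$v$ and $u$ are real, $\Delta$-bounded with relative bound zero, and tend to $0$ at infinity.}\tag{I}
\]
Let $E_n=\inf\sigma(H_n)$, with $E_0=0$, and let $E_n^0$ be the same quantity for $v=0$. The \emph{binding condition} reads
\[
E_N<\tau:=\min_{1\le p\le N}\big(E_{N-p}+E_p^0\big).\tag{B}
\]
The Hamiltonian $\Hren_N$ in Arai's representation is defined in Subsection \ref{sub:coh}. The two theorems are the following.

\begin{teo}\label{thm:fock}
Assume (I) and $\lambda\rho(0)\neq0$. Then $H_N$ has no ground state.
\end{teo}

\begin{teo}\label{thm:ren}
Assume (I) and (B). Then $\Hren_N$ has a ground state.
\end{teo}

Theorem \ref{thm:fock} does not require (B). The condition $\lambda\rho(0)\ne0$ is tacit in \cite{Pa} and cannot be dropped; see Remark \ref{rmk:sharp}.

Earlier proofs of results like Theorem \ref{thm:ren} have three parts. We describe what happens to each.

\emph{1. Binding implies localization of the particles.} For $N>1$ this is the hard part. In \cite{GLL,Gri,Pa} the bosons are localized in position space near the clusters of particles. This does not commute with $\omega$, and the error is proportional to the number of bosons. One therefore introduces an infrared cutoff and removes it afterwards. We give the bosons of low angular momentum to the cluster near the origin and all other bosons to the distant cluster. This is an orthogonal splitting which commutes with $\omega$, and it applies directly to the massless Hamiltonian (Subsection \ref{sub:loc}). It is analogous to the splitting of phonons in position space in polaron theory \cite{FLST}, where the dispersion relation is constant. We have not found the use of angular momentum for this purpose in the literature.

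\emph{2. A massive model has a ground state.} This is usually proved by discretizing the field \cite{Fr} or by a second localization in Fock space \cite{DG99,Ge,GLL,Pa}. Hiroshima and Matte \cite{HM} have a shorter argument based on hypercontractivity, but it needs positivity and so excludes the Pauli principle. We omit this part. For bosons of mass $\mu$, \emph{any} unit vector with spectral support within $\mu^2$ of the bottom of the spectrum can replace the ground state.

\emph{3. Compactness as the mass tends to zero.} Here we follow G\'erard's scheme \cite{Ge}, based on the pull-through formula, with a finite rank projection in place of his cutoff in boson position. This is a simple form of the Kolmogorov--Riesz arguments of \cite{HM,HHS}. The decay estimate that we need is a second moment bound, obtained from the identity underlying \cite{Gri} without complex functional calculus.

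The later simplifications \cite{HM,HHS} concern one particle, and so do not meet the cluster problem of part 1. For Theorem \ref{thm:fock} we claim no new idea. The proof is a short version of the pull-through argument of \cite{DG04,DH,HM}, and it was shown in \cite{HM}, for one particle, that binding is irrelevant there.

Section \ref{sec:def} fixes notation and lists the textbook facts on Fock space that we use. Section \ref{sec:bind} compares the two representations, and Section \ref{sec:decay} derives particle localization from (B). The two theorems are proved in Sections \ref{sec:fock} and \ref{sec:ren}.

\section{Definitions and basic constructions}\label{sec:def}

\subsection{Notation}

Hypothesis (I) is in force throughout. We fix $N\ge1$ and write $H$, $K$, $E$ for $H_N$, $K_N$, $E_N$. We set
\[
\ch=L^2(\rr^3,\mathrm{d}k),\qquad \cK_n=\textstyle\bigwedge^nL^2(\rr^3),\qquad \cH=\cK_N\otimes\Gamma(\ch),
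\]
and regard vectors of $\cH$ as $\Gamma(\ch)$-valued functions of $X=(x_1,\dots,x_N)$. Further, $H_f=\dg(\omega)$, $\cN=\dg(1)$, $\Phi(f)=2^{-1/2}(a^*(f)+a(f))$ and $G_X=\sum_jh_{x_j}$. Scalar products are antilinear in the first argument, and $(\psi,A\psi)$ denotes the quadratic form of $A$.

If $\psi^{(n)}$ is the $n$-boson component of $\psi$, then $(a(k)\psi)^{(n)}=\sqrt{n+1}\,\psi^{(n+1)}(k,\cdot)$. When $b$ is $\omega$ or an orthogonal projection in $\ch$, this gives
\begin{equation}\label{eq:dg}
(\psi,\dg(b)\psi)=\|b^{1/2}a(\cdot)\psi\|_{L^2(\rr^3;\cH)}^2,
\end{equation}
where $b^{1/2}$ acts on the variable $k$.

\subsection{Fock and coherent representations}\label{sub:coh}

Put $\|f\|_*=\|\omega^{-1/2}f\|$. Besides the commutation relations, we use three standard facts (see \cite{ArB}).
\begin{itemize}
\item[(F1)] $\|a(f)\psi\|\le\|f\|_*\|H_f^{1/2}\psi\|$ and $\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2$.
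\item[(F2)] For $f\in D(\omega)$ there is a unitary (Weyl) operator $U_f$ on $\Gamma(\ch)$, mapping $D(H_f^{1/2})$ onto itself, with
$U_f^*H_fU_f=H_f+\Phi(\omega f)+\frac12(f,\omega f)$ and $U_f^*\Phi(h)U_f=\Phi(h)+\Re(h,f)$.
\item[(F3)] If the orthogonal projection $P$ commutes with $\omega$, and $P^\perp=1-P$, then $\Gamma(\ch)\cong\Gamma(P\ch)\otimes\Gamma(P^\perp\ch)$. Under this identification $H_f=H_f\otimes1+1\otimes H_f$ and $\Phi(f)=\Phi(Pf)\otimes1+1\otimes\Phi(P^\perp f)$.
\end{itemize}
By (F1), if $\|f_X\|_*\le\eps$ for all $X$ in the support of $\psi$, then
\begin{equation}\label{eq:phi}
|(\psi,\Phi(f_X)\psi)|\le\eps\,(\psi,(H_f+1)\psi).
\end{equation}

For a function $f$ with $\omega^{1/2}f,\ \omega f\in\ch$ we define
\begin{equation}\label{eq:shift}
H[f]=H+\Phi(\omega f)+\Re(\omega^{-1/2}G_X,\omega^{1/2}f)+\tfrac12\|\omega^{1/2}f\|^2 .
\end{equation}
If also $f\in\ch$, then $H[f]=U_f^*HU_f$ by (F2). Arai's representation corresponds to
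\[
g=-\lambda N\rho\,\omega^{-3/2},\qquad \Hren:=H[g].
\]
Written out, this is the operator studied in \cite{Pa}:
\[
\Hren=K+W(X)+H_f+\Phi(\Gren_X),\qquad
\Gren_X(k)=\lambda\frac{\rho(k)}{|k|^{1/2}}\sum_{j=1}^N(e^{-\ic k\cdot x_j}-1),
\]
where $W(X)=-\lambda^2N\sum_jw(x_j)+\frac12\lambda^2N^2w(0)$ and $w(x)=\int e^{\ic k\cdot x}|\rho(k)|^2|k|^{-2}\dd k$.

Let $T=-\frac12\Delta_X+H_f$ and $Q=D(T^{1/2})$. By (I), (F1) and the Kato--Rellich theorem, the operators $H[f]$ are self-adjoint on $D(T)$, with form domain $Q$. There is a constant $c$ such that
\begin{equation}\label{eq:T}
T+1\le2(H+c),\qquad T+1\le2(\Hren+c).
\end{equation}
In the same way, for $\mu>0$ the massive Hamiltonian
\[
\Hmu=\Hren+\mu\cN,\qquad \Emu=\inf\sigma(\Hmu),
\]
is self-adjoint on $D(T)\cap D(\cN)$. The space $\mathcal D$ of vectors in $D(T)$ with finitely many bosons is a core for all these operators.

\subsection{The pull-through formula}

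We need the following well-known identity for vectors which are not eigenvectors, so we include a proof. We write $G(k)$ and $\Gren(k)$ for multiplication by $G_X(k)$ and $\Gren_X(k)$.

\begin{Lemma}\label{lem:pull}
Let $(A,\mu,G^\sharp)$ be $(H,0,G)$ or $(\Hmu,\mu,\Gren)$, and let $e=\inf\sigma(A)$. If $\psi\in D(A)$ and $\phi:=(A-e)\psi\in Q$, then for almost every $k$
\[
a(k)\psi=(A-e+\mu+|k|)^{-1}\big(a(k)\phi-2^{-1/2}G^\sharp(k)\psi\big).
\]
\end{Lemma}

\begin{proof}
By \eqref{eq:dg} with $b=\omega$, both $a(k)\psi$ and $a(k)\phi$ are locally square integrable $\cH$-valued functions on $\rr^3\setminus\{0\}$. Let $\eta\in\mathcal D$ and $f\in C_0^\infty(\rr^3\setminus\{0\})$. Then $a^*(f)\eta\in\mathcal D$ and
\[
(A-e)a^*(f)\eta=a^*(f)(A-e)\eta+a^*((\omega+\mu)f)\eta+2^{-1/2}(G^\sharp_X,f)\eta .
\]
Take the scalar product with $\psi$. Since $f$ is arbitrary, we get for almost every $k$
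\[
(\eta,a(k)\phi)=\big((A-e+\mu+|k|)\eta,a(k)\psi\big)+2^{-1/2}(\eta,G^\sharp(k)\psi).
\]
Outside a single null set, this holds for all $\eta$ in a countable subset of $\mathcal D$ that is dense in the graph norm of $A$, and hence for all $\eta\in D(A)$. As $A$ is self-adjoint, the formula follows.
\end{proof}

\section{Binding condition}\label{sec:bind}

For $R\ge0$ let $D_R=\{\psi\in Q:\psi(X)=0\text{ for }|X|<R\}$ and, following \cite{Gri}, let
\[
\Sigma_R(A)=\inf\{(\psi,A\psi):\psi\in D_R,\ \|\psi\|=1\}.
\]
This is nondecreasing in $R$, and $\Sigma_0(A)=\inf\sigma(A)$. The next lemma allows us to use (B), a condition on the Fock Hamiltonians, in the study of $\Hren$.

\begin{Lemma}\label{lem:same}
For all $R\ge0$ we have $\Sigma_R(\Hren)=\Sigma_R(H)=:\Sigma_R$. In particular $\inf\sigma(\Hren)=E$. Moreover $\Emu\to E$ as $\mu\to0$.
\end{Lemma}

\begin{proof}
Let $g_\kappa=\one_{\{|k|>\kappa\}}g\in D(\omega)$. The Weyl operator $U_{g_\kappa}$ maps $D_R$ onto itself, so $\Sigma_R(H[g_\kappa])=\Sigma_R(H)$. As $\kappa\to0$ we have $\|\omega^{1/2}(g_\kappa-g)\|\to0$, while $\sup_X\|G_X\|_*<\infty$. Hence \eqref{eq:phi}, \eqref{eq:shift} and \eqref{eq:T} give
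\[
\pm(H[g_\kappa]-\Hren)\le o(1)\,(\Hren+c).
\]
Therefore $\Sigma_R(H[g_\kappa])\to\Sigma_R(\Hren)$, which proves the first claim. Finally $\Emu\ge E$, and trial vectors from the core $\mathcal D$ show that $\limsup_{\mu\to0}\Emu\le E$.
\end{proof}

\section{Spatial decay}\label{sec:decay}

\subsection{Localization lemmas}\label{sub:loc}

In this subsection we prove that $\lim_{R\to\infty}\Sigma_R\ge\tau$. The first lemma says that a particle near the origin couples essentially only to low angular momenta, and a distant particle only to high ones.

\begin{Lemma}\label{lem:ang}
For all $r,\eps>0$ there are $r'>0$ and an orthogonal projection $P$ in $\ch$, commuting with $\omega$, such that
\[
\|P^\perp h_x\|_*\le\eps\quad\text{for }|x|\le r,\qquad\qquad \|Ph_x\|_*\le\eps\quad\text{for }|x|\ge r'.
\]
\end{Lemma}

\begin{proof}
Write $k=s\theta$ with $s>0$ and $\theta\in S^2$. Let $P$ act in the variable $\theta$ as the projection onto the spherical harmonics of degree at most $\ell$. It commutes with $\omega$. As $\ell\to\infty$ it tends strongly to $1$, hence uniformly on the compact set $\{\omega^{-1/2}h_x:|x|\le r\}\subset\ch$. Fix $\ell$ so that the first bound holds. Then
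\[
\|Ph_x\|_*^2=\lambda^2\sum_Y\int_0^\Lambda\Big|\int_{S^2}\overline{Y(\theta)}\rho(s\theta)e^{-\ic s\theta\cdot x}\dd\theta\Big|^2\dd s,
\]
where $Y$ runs through a finite orthonormal family of spherical harmonics. The inner integral is bounded uniformly in $s$ and $x$. For fixed $s>0$ it is $O(|x|^{-1})$: use polar coordinates with axis $x$ and integrate by parts once in the cosine of the polar angle. By dominated convergence, $\|Ph_x\|_*\to0$ as $|x|\to\infty$.
\end{proof}

Let $\alpha$ be a nonempty subset of $\{1,\dots,N\}$, which will label the distant particles. Let $\cH_\alpha$ be the subspace of $L^2(\rr^{3N})\otimes\Gamma(\ch)$ of vectors that are antisymmetric in $(x_j)_{j\in\alpha}$ and, separately, in $(x_j)_{j\notin\alpha}$. The expression for $H$ also defines a form on $\cH_\alpha$. Given a projection $P$, we decompose it as
\begin{equation}\label{eq:split}
H=H_{\alpha,P}+I_\alpha(X)+\Phi\Big(\sum_{j\notin\alpha}P^\perp h_{x_j}+\sum_{j\in\alpha}Ph_{x_j}\Big),
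\end{equation}
where
\begin{align*}
I_\alpha(X)&=\sum_{j\in\alpha}v(x_j)+\sum_{i\notin\alpha,\,j\in\alpha}u(x_i-x_j),\\
H_{\alpha,P}&=K-I_\alpha+H_f+\Phi\Big(\sum_{j\notin\alpha}Ph_{x_j}+\sum_{j\in\alpha}P^\perp h_{x_j}\Big).
\end{align*}

\begin{Lemma}\label{lem:dec}
If the orthogonal projection $P$ commutes with $\omega$, then $H_{\alpha,P}\ge\tau$ on $\cH_\alpha$.
\end{Lemma}

\begin{proof}
Let $p=\#\alpha$. By (F3),
\[
\cH_\alpha\cong\big(\cK_{N-p}\otimes\Gamma(P\ch)\big)\otimes\big(\cK_p\otimes\Gamma(P^\perp\ch)\big),\qquad H_{\alpha,P}\cong H'\otimes1+1\otimes H''.
\]
The operators $a(P^\perp h_x)$ vanish on $\Gamma(P\ch)\subset\Gamma(\ch)$. So the form of $H'$ is the restriction of the form of $H_{N-p}$ to $\cK_{N-p}\otimes\Gamma(P\ch)$, and $H'\ge E_{N-p}$. (For $p=N$ this is just $H'=H_f\ge0$.) Likewise the form of $H''$ is a restriction of that of $H_p$ with $v=0$, and $H''\ge E_p^0$.
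\end{proof}

To combine the two lemmas we need a wide shell that contains no particle. It is supplied by the pigeonhole principle, a familiar device in $N$-body problems.

\begin{prop}\label{prop:thr}
$\lim_{R\to\infty}\Sigma_R\ge\tau$.
\end{prop}

\begin{proof}
Let $0<\eps<1$. Choose $L\ge1/\eps$ such that $|v(x)|,|u(x)|\le\eps$ for $|x|\ge L$. Starting from $r_0=0$, Lemma \ref{lem:ang} yields successively projections $P_n$ commuting with $\omega$ and radii $r_n\ge r_{n-1}+3L$, for $n=1,\dots,N$, such that
\begin{equation}\label{eq:radii}
\|P_n^\perp h_x\|_*\le\eps\quad\text{for }|x|\le r_{n-1}+L,\qquad \|P_nh_x\|_*\le\eps\quad\text{for }|x|\ge r_n-L.
\end{equation}
For $1\le n\le N$ and $\alpha\ne\emptyset$ put
\[
S_{n,\alpha}=\{X:\ |x_j|\le r_{n-1}\text{ for }j\notin\alpha,\quad|x_j|\ge r_n\text{ for }j\in\alpha\}.
\]
These sets cover $\{|X|\ge R\}$, where $R=\sqrt N\,r_N$. Indeed, if $|X|\ge R$, then some particle has $|x_j|\ge r_N$, and the other $N-1$ particles leave one of the $N$ shells $\{r_{n-1}<|x|<r_n\}$ empty.

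Define
\[
\chi_{n,\alpha}(X)=\big(1-L^{-1}\operatorname{dist}(X,S_{n,\alpha})\big)_+,\qquad
J_{n,\alpha}=\frac{\chi_{n,\alpha}}{\max\{1,(\sum_{m,\beta}\chi_{m,\beta}^2)^{1/2}\}} .
\]
Then $\sum J_{n,\alpha}^2=1$ on $\{|X|\ge R\}$. The vector $(J_{n,\alpha})$ is the nearest point to $(\chi_{n,\alpha})$ in the Euclidean unit ball, and the nearest point map is $1$-Lipschitz. Hence $\sum|\nabla J_{n,\alpha}|^2\le N2^NL^{-2}\le N2^N\eps$. The denominator is symmetric in $x_1,\dots,x_N$, and $\chi_{n,\alpha}$ is invariant under permutations that preserve $\alpha$. Thus $J_{n,\alpha}$ maps $\cH$ into $\cH_\alpha$.

Let $\psi\in D_R$ be a unit vector and let $\psi_{n,\alpha}=J_{n,\alpha}\psi$. The IMS localization formula, that is, the product rule in the kinetic energy, gives
\[
(\psi,H\psi)\ge\sum_{n,\alpha}(\psi_{n,\alpha},H\psi_{n,\alpha})-N2^N\eps .
\]
On the support of $J_{n,\alpha}$ we have
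\[
|x_i|\le r_{n-1}+L\quad(i\notin\alpha),\qquad |x_j|\ge r_n-L\ge r_{n-1}+2L\quad(j\in\alpha).
\]
So $|I_\alpha|\le N^2\eps$ there. By \eqref{eq:radii}, the argument of $\Phi$ in \eqref{eq:split}, with $P=P_n$, has $\|\cdot\|_*$-norm at most $N\eps$ there. Lemma \ref{lem:dec} and \eqref{eq:phi} now give
\[
(\psi_{n,\alpha},H\psi_{n,\alpha})\ge\tau\|\psi_{n,\alpha}\|^2-(N^2+N)\,\eps\,(\psi_{n,\alpha},(H_f+1)\psi_{n,\alpha}).
\]
We sum over $n$ and $\alpha$, using that $J_{n,\alpha}$ commutes with $H_f$, and apply \eqref{eq:T}. With $C_N=2(N^2+N+N2^N)$ we obtain
\[
(\psi,H\psi)\ge\tau-C_N\eps\,(\psi,(H+c)\psi).
\]
Thus $\Sigma_R+c\ge(\tau+c)/(1+C_N\eps)$. Since $\eps$ is arbitrary and $\Sigma_R$ is nondecreasing in $R$, the proposition follows.
\end{proof}

\subsection{A uniform moment bound}\label{sub:mom}

Assume (B). By Proposition \ref{prop:thr} we can fix $R$ with $\gamma:=\frac12(\Sigma_R-E)>0$. By Lemma \ref{lem:same} there is $\mu_0>0$ such that
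\begin{equation}\label{eq:gap}
\Emu+\mu^2\le E+\gamma=\Sigma_R-\gamma\qquad\text{for }0<\mu\le\mu_0 .
\end{equation}
Let $\Pi_\mu$ be the spectral projection of $\Hmu$ for the interval $[\Emu,\Emu+\mu^2]$. It is nonzero by the definition of $\Emu$.

\begin{Lemma}\label{lem:mom}
Assume (B). Then $\|\,|X|\,\Pi_\mu\|\le R+(2\gamma)^{-1/2}$ for $0<\mu\le\mu_0$.
\end{Lemma}

\begin{proof}
For $M>0$ let $F(X)=\min\{(|X|-R)_+,M\}$. This function is bounded and $|\nabla F|\le1$. If $\psi\in\Ran\Pi_\mu$ is a unit vector, then $F\psi$ belongs to $D_R$ and to the form domain of $\Hmu$. Since $\Hmu\ge\Hren$, Lemma \ref{lem:same} and the product rule give
\begin{align*}
(\Sigma_R-\Emu)\|F\psi\|^2&\le(F\psi,(\Hmu-\Emu)F\psi)\\
&=\Re\big(F\psi,F(\Hmu-\Emu)\psi\big)+\tfrac12\|\,|\nabla F|\psi\|^2\ \le\ \mu^2\|F\Pi_\mu\|^2+\tfrac12 .
\end{align*}
In the last step we used that $(\Hmu-\Emu)\psi$ lies in $\Ran\Pi_\mu$ and has norm at most $\mu^2$. Taking the supremum over $\psi$ and using \eqref{eq:gap}, we get $\gamma\|F\Pi_\mu\|^2\le\frac12$. Now let $M\to\infty$.
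\end{proof}

\section{Proof of Theorem \ref{thm:fock}}\label{sec:fock}

Suppose that $H\psi=E\psi$ with $\psi\neq0$, and put $b=\lambda N\rho(0)\ne0$. By Lemma \ref{lem:pull},
\[
\sqrt2\,|k|^{3/2}a(k)\psi=-|k|(H-E+|k|)^{-1}\,|k|^{1/2}G(k)\psi
\]
for almost every $k$. The operator $|k|(H-E+|k|)^{-1}$ is a contraction and fixes $\psi$. Therefore
\[
\big\|\sqrt2\,|k|^{3/2}a(k)\psi+b\psi\big\|\le\Big\|\Big(\lambda\rho(k)\sum_je^{-\ic k\cdot x_j}-b\Big)\psi\Big\|.
\]
The right side tends to $0$ as $k\to0$, by dominated convergence. Choose $n$ with $\psi^{(n)}\neq0$ and take $n$-boson components. For almost every sufficiently small $k$ we find
\[
\sqrt{2(n+1)}\,\|\psi^{(n+1)}(k,\cdot)\|\ge\tfrac12|b|\,\|\psi^{(n)}\|\,|k|^{-3/2}.
\]
The left side is square integrable near $k=0$ and the right side is not. This is a contradiction.\qed

\begin{rmk}\label{rmk:sharp}
If $\lambda\rho(0)=0$, then $g\in D(\omega)$, so that $\Hren=U_g^*HU_g$. Together with Theorem \ref{thm:ren} this shows that, under (I) and (B), the operator $H$ has a ground state if and only if $\lambda\rho(0)=0$.
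\end{rmk}

\section{Proof of Theorem \ref{thm:ren}}\label{sec:ren}

We assume (B) and keep the notation of Subsection \ref{sub:mom}. Constants $C$ do not depend on $\mu$, and $\|\cdot\|_2$ is the norm of $L^2(\rr^3;\cH)$.

\subsection{Approximate ground states in the massive case}

For each $0<\mu\le\mu_0$ choose any unit vector $\psi_\mu\in\Ran\Pi_\mu$. By Lemma \ref{lem:same},
\begin{equation}\label{eq:min}
0\le(\psi_\mu,(\Hren-E)\psi_\mu)\le\Emu+\mu^2-E\to0\qquad\text{as }\mu\to0.
\end{equation}

\begin{Lemma}\label{lem:yz}
We have $a(k)\psi_\mu=y_\mu(k)+z_\mu(k)$ for almost every $k$, where
\begin{itemize}
\item[(i)] $\|z_\mu\|_2^2\le\gamma\mu$;
\item[(ii)] $\|y_\mu(k)\|\le C|k|^{-1/2}\one_{\{|k|\le\Lambda\}}$;
\item[(iii)] for each $\delta>0$, $y_\mu$ is Lipschitz on $\{|k|\ge\delta\}$, with a constant independent of $\mu$.
\end{itemize}
\end{Lemma}

\begin{proof}
The vector $\phi=(\Hmu-\Emu)\psi_\mu$ lies in $\Ran\Pi_\mu\subset Q$, and $\|\phi\|\le\mu^2$. Lemma \ref{lem:pull} gives the decomposition, with
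\[
z_\mu(k)=\mathcal R(k)a(k)\phi,\qquad y_\mu(k)=-2^{-1/2}\mathcal R(k)\Gren(k)\psi_\mu,\qquad \mathcal R(k)=(\Hmu-\Emu+\mu+|k|)^{-1}.
\]
Since $\|\mathcal R(k)\|\le\mu^{-1}$ and $\mu\cN\le\Hmu-E$, it follows from \eqref{eq:dg} and \eqref{eq:gap} that
\[
\|z_\mu\|_2^2\le\mu^{-2}(\phi,\cN\phi)\le\mu^{-3}\gamma\|\phi\|^2\le\gamma\mu .
\]
This is (i). By Lemma \ref{lem:mom},
\[
\|(e^{-\ic k\cdot x_j}-e^{-\ic k'\cdot x_j})\psi_\mu\|\le|k-k'|\,\|\,|X|\psi_\mu\|\le C|k-k'|.
\]
Taking $k'=0$ and using $\|\mathcal R(k)\|\le|k|^{-1}$ gives (ii). On $\{|k|\ge\delta\}$, each of the three factors $\mathcal R(k)$, $\rho(k)|k|^{-1/2}$ and $\sum_j(e^{-\ic k\cdot x_j}-1)\psi_\mu$ is bounded and Lipschitz, uniformly in $\mu$. For $\mathcal R(k)$ this follows from the resolvent identity. This proves (iii).
\end{proof}

\subsection{The ground state in the massless case}

We show that the vectors $\psi_\mu$ keep at least half of their weight in one finite dimensional subspace.

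By Lemma \ref{lem:yz}(ii), there is $0<\delta<\Lambda$ with $\|\one_{\{|k|<\delta\}}y_\mu\|_2\le\frac18$ for all $\mu$. Partition $\{\delta\le|k|\le\Lambda\}$ into finitely many nonempty Borel sets $B_i$, and pick $k_i\in B_i$. By Lemma \ref{lem:yz}(iii), if the diameters of the $B_i$ are small enough, then
\[
\Big\|y_\mu-\sum_i\one_{B_i}\,y_\mu(k_i)\Big\|_2\le\frac14\qquad\text{for all }\mu .
\]
Let $P$ now denote the orthogonal projection in $\ch$ onto the span of the functions $\one_{B_i}$. Then $P^\perp$ annihilates the step function above. By \eqref{eq:dg} and Lemma \ref{lem:yz}(i), for small $\mu$,
\begin{equation}\label{eq:out}
(\psi_\mu,\dg(P^\perp)\psi_\mu)=\|P^\perp(y_\mu+z_\mu)\|_2^2\le\Big(\frac14+\sqrt{\gamma\mu}\Big)^2\le\frac14 .
\end{equation}

Next let $\mathcal M=-\Delta_X+|X|^2+\cN$. Its three terms have bounded expectation in $\psi_\mu$: the first by \eqref{eq:T} and \eqref{eq:min}, the second by Lemma \ref{lem:mom}, and the third by \eqref{eq:dg} and Lemma \ref{lem:yz}. Fix $t>0$ with $(\psi_\mu,\mathcal M\psi_\mu)\le t/4$ for all $\mu$. The projection $\Gamma(P)$ onto $\Gamma(P\ch)$ commutes with $\mathcal M$, so
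\[
\mathcal P=\Gamma(P)\,\one_{[0,t]}(\mathcal M)
\]
is an orthogonal projection. It has finite rank, because $P$ has finite rank and the harmonic oscillator has compact resolvent. The operator $\dg(P^\perp)$ has nonnegative integer eigenvalues and its kernel is $\Ran\Gamma(P)$. Hence
\[
1-\mathcal P\le\big(1-\Gamma(P)\big)+\one_{(t,\infty)}(\mathcal M)\le\dg(P^\perp)+t^{-1}\mathcal M,
\]
and \eqref{eq:out} gives $\|\mathcal P\psi_\mu\|^2\ge\frac12$ for small $\mu$.

Let $\psi$ be a weak limit of $\psi_\mu$ along a sequence $\mu\to0$. Since $\mathcal P$ has finite rank, $\|\mathcal P\psi\|^2\ge\frac12$, so $\psi\ne0$. By \eqref{eq:min}, $(\Hren-E)^{1/2}\psi_\mu\to0$ in norm. The graph of the closed operator $(\Hren-E)^{1/2}$ is weakly closed, so $\psi$ lies in its kernel. Thus $\Hren\psi=E\psi$, and $E=\inf\sigma(\Hren)$ by Lemma \ref{lem:same}.\qed

\end{document}
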